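\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{WT}{Wehrung's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cml}{complemented modular lattice}
\newcommand{\scml}{sectionally complemented modular lattice}
\newcommand{\Ban}{Ba\-na\-schew\-ski}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cont}{\mathbf{C}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\DeclareMathOperator{\card}{card}


\begin{document}

\title[A non-coordinatizable lattice from the Tychonoff plank]
{A non-coordinatizable lattice with a large four-frame,
built on the Tychonoff plank}
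\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is \emph{coordinatizable} if, up to isomorphism, it consists of
the principal right ideals of a von~Neumann regular ring, with or without
unit. Answering a question left open by J\'onsson, Wehrung found a
non-coordinatizable \scml\ of cardinality~$\aleph_1$ that has a large
$4$-frame and is an ideal of a \cml\ with a spanning $5$-frame. We give a
short elementary proof of this theorem.

Our example is made of locally constant matrix-valued functions on products
of ordinals. Free algebras, the $\Delta$-Lemma, and the Condensate Lifting
Lemma are not needed: the only combinatorial input is that countable subsets
of~$\omega_1$ are bounded. The construction also gives a unit-regular
ring~$S$ of cardinality~$\aleph_1$ whose lattice of principal right ideals
has no \Ban\ function. Its index of nilpotence is~$2$, which is optimal.
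\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{History of the problem}
The principal right ideals of a von~Neumann regular ring~$R$ form a
\scml~$\LL(R)$, and the lattices isomorphic to some~$\LL(R)$ are called
\emph{coordinatizable}. For a \cml\ to be coordinatizable, a spanning
$4$-frame is sufficient, by von~Neumann~\cite{Neum}, and so is a large
$4$-frame, by J\'onsson~\cite{Jons60}. For \scml s without unit,
J\'onsson~\cite{Jons62} reached the same conclusion from a large $4$-frame
together with a countable cofinal subset. That the second hypothesis cannot
be dropped was shown in 2010 by Wehrung \cite[Theorem~7.5]{NonCoord}. (The
terminology is recalled in Section~\ref{S:Basic}.)

\begin{WT}
Some \cml\ with a spanning $5$-frame has an ideal of cardinality~$\aleph_1$
that is $4/5$-entire, so that it has a large $4$-frame, but is not
coordinatizable.
\end{WT}

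The proof in~\cite{NonCoord} has four stages. A $\Delta$-system argument
shows that a regular algebra, presented by~$\aleph_1$ generators and suitable
relations, has no \Ban\ function. A second $\Delta$-system argument, with an
analysis of supports, excludes \Ban\ measures. This yields an
$\omega_1$-chain of lattices that cannot be lifted to regular rings. Finally,
the Condensate Lifting Lemma of Gillibert and Wehrung~\cite{GiWe} converts
the chain into a single lattice. Wehrung later returned to the
subject~\cite{AntiElt}, using an extended theory of condensates and large
cardinals to obtain non-axiomatizability in infinitary logic. We know of no
earlier proof of the theorem that avoids condensates.

The proof below consists of two short propositions, which are independent of
each other, and a routine verification about frames. It relies on no result
of the papers just quoted.

\subsection{Choosing complements on the Tychonoff plank}
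Given an ideal~$I$ of a bounded lattice~$K$, one may try to choose a
complement~$a^*$ of each $a\in I$ in such a way that every meet
$a^*\wedge b^*$ joins to~$1$ with some element of~$I$. We call such a choice
a \emph{weak \Ban\ function}. Proposition~\ref{P:Plank} gives a pair $(K,I)$
for which there is none. Here $K=\LL(S)$, for a ring~$S$ of locally constant
$2\times2$ matrix functions on $(\omega+1)\times(\omega_1+1)$. Conditions on
two edges of this rectangle push complements in one direction at almost all
points of each row, and in another direction at almost all points of each
column. At some point both constraints apply, and they are incompatible.

\subsection{From complements to coordinatization}
Let~$L$ be the lattice of all locally constant maps
$x\colon\omega_1+1\to K$ with $x(\omega_1)\in I$. A ring coordinatizing~$L$
provides a complement of each $a\in I$ at each countable ordinal. This
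complement is a locally constant function of the ordinal, so it stabilizes,
and the limit values form a weak \Ban\ function
(Proposition~\ref{P:Limit}). For the pair $(K,I)$ above, $L$ is therefore not
coordinatizable.

Three ideas are taken from Wehrung's papers~\cite{BanFct,NonCoord}: to
obstruct coordinatization through coherent choices of complements; to use two
non-commuting idempotent matrices, with a quasi-inversion respecting a square
of subrings (done with $3\times3$ matrices in \cite[Section~4]{NonCoord});
and to take an ideal containing four of the five components of a frame.
Lattices of almost constant families with a restricted limit value already
serve as counterexamples to coordinatization in~\cite{CXCoord}, and the
analogous rings of matrix sequences are familiar from~\cite{Good91}. The two
topological arguments are classical: they are the ones showing that the
deleted Tychonoff plank is not normal and that continuous real functions
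on~$\omega_1$ are eventually constant, see \cite[5.12 and~8.20]{GiJe}. What
we add is the example itself and the reduction given by
Proposition~\ref{P:Limit}.

\section{Basic concepts}\label{S:Basic}

\subsection{Lattices}
In a lattice with zero, $c=a\oplus b$ means that $c=a\vee b$ and
$a\wedge b=0$. The lattice is \emph{sectionally complemented} if
$a\oplus x=c$ has a solution whenever $a\leq c$. Every ideal of a \cml\ is
sectionally complemented and modular.

Let~$L$ be a \scml. We say that~$a$ is \emph{perspective} (respectively,
\emph{subperspective}) to~$b$ if $a\oplus y=b\oplus y$ (respectively,
$a\oplus y\leq b\oplus y$) for some $y\in L$. The \emph{neutral} ideals
of~$L$ are the ideals closed under perspectivity, and an element is
\emph{large} if no proper neutral ideal contains it. A sequence
$(a_i\mid i<m)$ is \emph{independent} if $a_k\wedge\bigvee_{i<k}a_i=0$ for
all $k<m$, and \emph{homogeneous} if, moreover, its terms are pairwise
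perspective. An \emph{$m$-frame} is an independent sequence $(a_i\mid i<m)$
together with elements~$c_i$ such that $a_0\oplus c_i=a_i\oplus c_i$ for
$0<i<m$. The frame is \emph{large} if~$a_0$ is large, and \emph{spanning} if
$\bigvee_{i<m}a_i$ is the largest element of~$L$.

\begin{definition}\label{D:Entire}
The lattice~$L$ is \emph{$m/(m+1)$-entire} if it has a homogeneous sequence
$(a_i\mid i<m)$, with join~$a$, and an ideal~$I_0$ such that
\begin{enumerate}
\item every $x\in I_0$ is subperspective to~$a_0$ and satisfies
$x\wedge a=0$;
\item every element of~$L$ lies below $a\vee x$ for some $x\in I_0$.
\end{enumerate}
\end{definition}

This is the notion used in~\cite{NonCoord}; see also Remark~\ref{Rk:Literal}.

\subsection{Set theory}\label{Su:Set}
Ordinals carry the order topology. For a space~$X$ and a set~$Y$, we write
$\Cont(X,Y)$ for the set of locally constant maps from~$X$ to~$Y$. If~$Y$ is
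a ring or a lattice, then so is $\Cont(X,Y)$, under pointwise operations.
Applying an arbitrary function to the values of finitely many locally
constant maps gives a locally constant map. Thus choices can be made
\emph{value by value}. For instance, if~$Y$ is a \cml, then so is
$\Cont(X,Y)$.

Let~$X$ be either $\omega_1+1$ or the \emph{Tychonoff plank}
 \[
 \Omega:=(\omega+1)\times(\omega_1+1)\,.
 \]
Then~$X$ is compact and has a base of cardinality~$\aleph_1$. A locally
constant map on~$X$ is specified by finitely many basic open sets and one
value for each of them, so
 \begin{equation}\label{Eq:Card}
 \card Y\leq\aleph_1\quad\Longrightarrow\quad
 \card\Cont(X,Y)\leq\aleph_1\,.
 \end{equation}

\begin{lemma}[folklore]\label{L:Tail}
Every locally constant map~$\varphi$ on~$\omega_1$ is eventually constant.
\end{lemma}

\begin{proof}
Otherwise there are countable ordinals $\xi_0<\xi_1<\cdots$ with
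$\varphi(\xi_k)\neq\varphi(\xi_{k+1})$ for all $k<\omega$. Their supremum is
countable, and~$\varphi$ is constant on no neighborhood of it.
\end{proof}

\subsection{Von Neumann regular rings}
Rings are associative and need not have a unit. A ring~$R$ is \emph{regular}
if every $r\in R$ has a \emph{quasi-inverse}, that is, an element~$r'$ with
$rr'r=r$. A unital ring is \emph{unit-regular} if~$r'$ can always be taken
invertible. We quote two standard facts about a regular ring~$R$.
\begin{itemize}
\item[(R1)] The set $\LL(R):=\setm{rR}{r\in R}$ is a sectionally
complemented sublattice of the modular lattice of right ideals of~$R$, and
each of its members has an idempotent generator \cite[Section~3.2]{FrHa}.

\item[(R2)] If~$R$ is unital, then every matrix ring $R^{k\times k}$ is
regular \cite[Theorem~1.7]{Good91}.
\end{itemize}
If~$R$ is unital and $a,b\in\LL(R)$, then the following are immediate.
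\begin{itemize}
\item[(R3)] If $R=a\oplus b$, then the projection onto~$b$ along~$a$ is left
multiplication by some $f\in R$. So $b=fR$ and $fa=0$.

\item[(R4)] If $a\cap b=0$ and $\theta\colon a\to b$ is an isomorphism of
right modules, then $c:=\setm{t+\theta(t)}{t\in a}$ belongs to~$\LL(R)$, and
$a\oplus c=b\oplus c=a\oplus b$.
\end{itemize}

\begin{lemma}[folklore]\label{L:Unit}
For any idempotents~$e$ and~$f$ of a regular ring, there is an element~$g$
such that $eg=e$ and $fg=f$.
\end{lemma}

\begin{proof}
Let~$w'$ be a quasi-inverse of $w:=f-fe$, and put $g:=e+(w'-ew')w$. Then
$eg=e$ and $fg=fe+ww'w=f$.
\end{proof}

\section{An ideal without a weak \Ban\ function}\label{S:Plank}

Following~\cite{BanFct}, a \emph{\Ban\ function} on a bounded lattice is an
order-reversing map that sends each element to one of its complements. We
work with a weaker notion.

\begin{definition}\label{D:Weak}
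Let~$I$ be an ideal of a bounded lattice~$K$. A \emph{weak \Ban\ function
on~$I$ in~$K$} is a map $I\to K$, $a\mapsto a^*$, such that
\begin{itemize}
\item[(B1)] $a\oplus a^*=1$ for each $a\in I$;
\item[(B2)] for all $a,b\in I$ there is $c\in I$ with
$c\vee(a^*\wedge b^*)=1$.
\end{itemize}
\end{definition}

A \Ban\ function on~$K$ restricts to a weak one on every ideal: take
$c:=a\vee b$ and note that $c^*\leq a^*\wedge b^*$.

Fix a countable unital regular ring~$D$ and a proper right ideal~$N$ of~$D$.
In the ring $M:=D^{2\times2}$, consider the idempotents
 \[
 P:=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 Q:=\begin{pmatrix}1&1\\0&0\end{pmatrix}.
 \]
For $r\in M$, the equation $Pr=0$ says that the first row of~$r$ is zero, and
$Qr=0$ says that the two rows add up to zero. Hence
 \begin{equation}\label{Eq:PQ}
 Pr=Qr=0\quad\Longrightarrow\quad r=0\,.
 \end{equation}
Let~$M_P$ and~$M_Q$ be the centralizers of~$P$ and~$Q$ in~$M$.

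\begin{definition}\label{D:S}
Let~$S$ be the unital ring of all $s\in\Cont(\Omega,M)$ such that
 \[
 s(n,\omega_1)\in M_P\ \text{ for all }n<\omega\,,\qquad
 s(\omega,\alpha)\in M_Q\ \text{ for all }\alpha<\omega_1\,.
 \]
Let~$J$ be the right ideal of all $s\in S$ such that, for each $p\in\Omega$,
both entries of the second row of~$s(p)$ lie in~$N$.
\end{definition}

\begin{lemma}\label{L:Reg}
The ring~$S$ is regular. If~$D$ is a field, then~$S$ is unit-regular.
\end{lemma}

\begin{proof}
The ring~$M_P$ consists of the diagonal matrices. As $Q=U^{-1}PU$ for
$U:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, we get
$M_Q\cong M_P\cong D\times D$. A diagonal matrix commutes with~$Q$ exactly
when its diagonal entries are equal, so $M_P\cap M_Q\cong D$. Thus the four
rings $M_P\cap M_Q$, $M_P$, $M_Q$, $M$ are regular. For each $r\in M$, choose
a quasi-inverse~$r'$ in the smallest of them that contains~$r$. For $s\in S$,
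the map $p\mapsto s(p)'$ belongs to~$S$ and is a quasi-inverse of~$s$.

If~$D$ is a field, then the four rings are unit-regular, so we can take~$r'$
invertible in the ring where it is chosen. Then $p\mapsto(s(p)')^{-1}$ also
belongs to~$S$.
\end{proof}

We obtain a \cml~$K$ and an ideal~$I$ of~$K$ by setting
 \begin{equation}\label{Eq:KI}
 K:=\LL(S)\,,\qquad I:=\setm{a\in K}{a\subseteq J}\,.
 \end{equation}
By~\eqref{Eq:Card}, $\card K\leq\card S\leq\aleph_1$.

\begin{proposition}\label{P:Plank}
There is no weak \Ban\ function on~$I$ in~$K$.
\end{proposition}

\begin{proof}
For $n<\omega$, let~$P_n$ be the map with value~$P$ on
$\{n\}\times(\omega_1+1)$ and~$0$ elsewhere. For a successor ordinal
$\alpha<\omega_1$, let~$Q_\alpha$ be the map with value~$Q$ on
$(\omega+1)\times\{\alpha\}$ and~$0$ elsewhere. These subsets of~$\Omega$ are
clopen, and the maps~$P_n$ and~$Q_\alpha$ belong to~$J$.

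Suppose that $a\mapsto a^*$ is a weak \Ban\ function on~$I$. By~(B1)
and~(R3), there are $f_n,g_\alpha\in S$ such that
 \[
 (P_nS)^*=f_nS\,,\quad f_nP_n=0\,,\qquad
 (Q_\alpha S)^*=g_\alpha S\,,\quad g_\alpha Q_\alpha=0\,.
 \]
The matrix $f_n(n,\omega_1)$ commutes with~$P$, so
$Pf_n(n,\omega_1)=f_n(n,\omega_1)P=0$. As~$f_n$ is locally constant,
$Pf_n(n,\alpha)=0$ for all large enough $\alpha<\omega_1$. There are only
countably many~$n$, so we can fix a successor ordinal $\alpha<\omega_1$ with
 \[
 Pf_n(n,\alpha)=0\quad\text{for all }n<\omega\,.
 \]
In the same way, $Qg_\alpha(\omega,\alpha)=g_\alpha(\omega,\alpha)Q=0$.
As~$g_\alpha$ is locally constant, we can fix $n<\omega$ with
$Qg_\alpha(n,\alpha)=0$. Put $p:=(n,\alpha)$.

By~(B2), we can write $1=s+t$ with $s\in J$ and $t\in f_nS\cap g_\alpha S$.
Then $Pt(p)=Qt(p)=0$, so $t(p)=0$ by~\eqref{Eq:PQ}. Hence~$s(p)$ is the
identity matrix. Since $s\in J$, this gives $1\in N$, a contradiction.
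\end{proof}

The following consequence is not needed for the main theorem. It lowers
from~$3$ to~$2$ the index of nilpotence obtained in
\cite[Section~4]{NonCoord}. A ring has \emph{index}~$k$ if~$k$ is the least
positive integer such that $r^k=0$ for all nilpotent elements~$r$.

\begin{corollary}\label{C:Index}
There is a unit-regular ring~$S$, of cardinality~$\aleph_1$ and index~$2$,
such that~$\LL(S)$ has no \Ban\ function.
\end{corollary}

\begin{proof}
Let~$D$ be a countable field, let $N:=0$, and apply Lemma~\ref{L:Reg} and
Proposition~\ref{P:Plank}. The~$Q_\alpha$ are distinct, so
$\card S=\aleph_1$. The ring~$S$ embeds into a power of~$D^{2\times2}$, and
it contains a copy of~$D^{2\times2}$ supported at the isolated point $(0,0)$.
So its index is~$2$.
\end{proof}

The index cannot be lowered further. In a unital regular ring~$R$ of
index~$1$ all idempotents are central, so~$\LL(R)$ is Boolean and its
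complementation is a \Ban\ function.

\section{Weak \Ban\ functions from coordinatizing rings}\label{S:Limit}

For an ideal~$I$ of an arbitrary bounded lattice~$K$, the set
 \[
 L(K,I):=\setm{x\in\Cont(\omega_1+1,K)}{x(\omega_1)\in I}
 \]
is an ideal of the lattice $\Cont(\omega_1+1,K)$. It contains the constant
map~$\bar a$ with value~$a$, for each $a\in I$. For each $\xi<\omega_1$, it
also contains the map~$u_\xi$ with value~$1$ on the clopen interval $[0,\xi]$
and~$0$ elsewhere.

\begin{proposition}\label{P:Limit}
If $L(K,I)$ is coordinatizable, then there is a weak \Ban\ function on~$I$
in~$K$.
\end{proposition}

\begin{proof}
Identify $L:=L(K,I)$ with~$\LL(T)$, for a regular ring~$T$. Each element
of~$L$ is then both a $K$-valued map and a right ideal of~$T$. Sums and
intersections of right ideals correspond to pointwise joins and meets.

For each $a\in I$, fix an idempotent $e_a\in T$ with $\bar a=e_aT$. For
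$x\geq\bar a$ in~$L$, put
 \[
 x_a:=\setm{t\in x}{e_at=0}\,.
 \]
Left multiplication by~$e_a$ projects~$x$ onto~$\bar a$, with kernel~$x_a$.
In particular, if $x=rT$, then $x_a=(r-e_ar)T$, so $x_a\in L$. For all
$x,y\geq\bar a$ in~$L$ we have
 \begin{equation}\label{Eq:Ker}
 x=\bar a\oplus x_a\qquad\text{and}\qquad x_a\wedge y=x\wedge y_a\,.
 \end{equation}

Let $\xi<\omega_1$. By the second equation, $x_a(\xi)=y_a(\xi)$ whenever
$x(\xi)=y(\xi)=1$. As $\bar a\vee u_\xi$ takes the value~$1$ at~$\xi$, there
is a unique map $\varphi_a\colon\omega_1\to K$ such that
 \begin{equation}\label{Eq:phi}
 \varphi_a(\xi)=x_a(\xi)\quad\text{whenever }x\geq\bar a
 \text{ and }x(\xi)=1\,.
 \end{equation}
On each open set $[0,\eta]$, where $\eta<\omega_1$, this map agrees with
$(\bar a\vee u_\eta)_a$. So it is locally constant. By Lemma~\ref{L:Tail}, it
has an eventual value, which we call~$a^*$. The first equation
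in~\eqref{Eq:Ker} gives $1=a\oplus\varphi_a(\xi)$ for all $\xi<\omega_1$, and
(B1) follows.

To prove~(B2), let $a,b\in I$. By Lemma~\ref{L:Unit}, there is $g\in T$ with
$e_ag=e_a$ and $e_bg=e_b$. Put $z:=gT\in L$ and $c:=z(\omega_1)\in I$. Choose
$\xi<\omega_1$ so large that
 \[
 \varphi_a(\xi)=a^*,\qquad\varphi_b(\xi)=b^*,\qquad z(\xi)=c\,,
 \]
and put $x:=\bar a\vee\bar b\vee z\vee u_\xi$. For each $t\in x$ we have
$gt\in z\subseteq x$, and both~$e_a$ and~$e_b$ annihilate $t-gt\in x$. Hence
 \[
 x=z\vee(x_a\wedge x_b)\,.
 \]
Evaluating at~$\xi$ and using~\eqref{Eq:phi}, we get
$1=c\vee(a^*\wedge b^*)$.
\end{proof}

\section{A non-coordinatizable ideal with a large frame}\label{S:Main}

It remains to choose~$D$ and~$N$ so that the lattices carry frames. Wehrung's
Theorem is the case $m=4$ of the following result.

\begin{theorem}\label{T:Main}
For every positive integer~$m$, there is a non-coordinatizable,
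$m/(m+1)$-entire \scml~$L$ with a large $m$-frame, which is an ideal of a
coordinatizable \cml~$L'$ with a spanning $(m+1)$-frame. Both~$L$ and~$L'$
have cardinality~$\aleph_1$.
\end{theorem}

\begin{proof}
Let~$\FF$ be a countable field, for example the one with two elements. Let
$D:=\FF^{(m+1)\times(m+1)}$, with matrix units~$e_{i,j}$ for
$0\leq i,j\leq m$, and let~$N$ be the right ideal of matrices whose last row
is zero. With~$K$ and~$I$ as in~\eqref{Eq:KI}, put
 \[
 L':=\Cont(\omega_1+1,K)\,,\qquad L:=L(K,I)\,.
 \]
Then~$L'$ is a \cml\ and~$L$ is an ideal of~$L'$. By
Propositions~\ref{P:Plank} and~\ref{P:Limit}, $L$ is not coordinatizable.
Both lattices have cardinality~$\aleph_1$, by~\eqref{Eq:Card} and because
the~$u_\xi$ are distinct.

The ring $S':=\Cont(\omega_1+1,S)$ is regular, and
$sS'\mapsto(\xi\mapsto s(\xi)S)$ is an order-isomorphism from~$\LL(S')$
onto~$L'$. Indeed, quasi-inverses, generators of principal right ideals, and
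solutions~$r$ of equations $s=tr$ can all be chosen value by value. So~$L'$
is coordinatizable.

We turn to the frames. Identify each $d\in D$ with the constant map
$\left(\begin{smallmatrix}d&0\\0&d\end{smallmatrix}\right)\in S$, which lies
in~$J$ exactly when $d\in N$. Identify~$K$ with the sublattice of constant
maps in~$L'$, so that $K\cap L=I$. The elements $a_i:=e_{i,i}S$, for
$i\leq m$, are independent with join~$1$. Left multiplication by~$e_{j,i}$ is
an isomorphism from~$a_i$ onto~$a_j$, so~(R4) gives elements $c_{i,j}\in K$
with
 \[
 a_i\oplus c_{i,j}=a_j\oplus c_{i,j}=a_i\oplus a_j
 \qquad(0\leq i<j\leq m)\,.
 \]
Thus the~$a_i$ and the~$c_{0,j}$ form a spanning $(m+1)$-frame of~$L'$. For
$i<m$ we have $e_{i,i}\in N$, so $a_i\in L$; hence also $c_{i,j}\in L$ for
$i<j<m$. Therefore $(a_i\mid i<m)$ is a homogeneous sequence in~$L$, and it
is part of an $m$-frame of~$L$.

Put $a:=\bigvee_{i<m}a_i$ and $I_0:=\setm{x\in L}{x\leq a_m}$. Let
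$x\in I_0$. Clearly $x\wedge a=0$. The element
$y:=c_{0,m}\wedge(a_0\vee x)$ lies in~$L$ and satisfies
$x\wedge y=a_0\wedge y=0$. By modularity,
 \[
 a_0\vee y=(a_0\vee c_{0,m})\wedge(a_0\vee x)=a_0\vee x\geq x\vee y\,,
 \]
so~$x$ is subperspective to~$a_0$ in~$L$. For any $z\in L$, the element
$a_m\wedge(a\vee z)$ lies in~$I_0$, and modularity gives
 \[
 z\leq a\vee z=a\vee\bigl(a_m\wedge(a\vee z)\bigr)\,.
 \]
Hence~$L$ is $m/(m+1)$-entire.

Finally, with~$x$ and~$y$ as above, the element $x':=a_0\wedge(x\vee y)$
satisfies $x'\oplus y=x\oplus y$, again by modularity. So a neutral ideal
of~$L$ that contains~$a_0$ contains~$I_0$. It also contains~$a$, hence it
equals~$L$. Thus the $m$-frame is large.
\end{proof}

\begin{remark}\label{Rk:Literal}
For $m=4$, Definition~\ref{D:Entire} agrees with the axioms from which
$4/5$-entireness is obtained in \cite[Section~7]{NonCoord}. Read literally,
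\cite[Definition~2.1]{NonCoord} asks in addition that the homogeneous
sequence extend by one more term inside~$L$. This seems to be a misprint, but
the construction can meet that requirement too.

Take a countable unital regular ring~$E$ with elements~$v,w$ such that
$vw=1\neq wv$. For example, start from the two shift operators on a vector
space with basis indexed by~$\omega$, and close under the ring operations and
a choice of quasi-inverses. Then $wE\neq E$. Let
$D:=E^{(m+1)\times(m+1)}$, and let~$N$ consist of the matrices whose last row
has all its entries in~$wE$. The proof of Theorem~\ref{T:Main} applies
without change. Now $a'_m:=(we_{m,m})S$ lies in~$I$ and below~$a_m$, and it
is isomorphic to~$a_m$ because $vw=1$. By~(R4), the sequence
$(a_0,\dots,a_{m-1},a'_m)$ is homogeneous in~$L$.
\end{remark}

\begin{remark}
For $m\geq4$, the cardinality~$\aleph_1$ in Theorem~\ref{T:Main} is the least
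possible, by the theorem of J\'onsson~\cite{Jons62} recalled in
Section~\ref{S:Intro}. The countability of~$D$ was used only to compute
cardinalities. Hence the construction gives a non-coordinatizable lattice,
and a ring~$S$ such that~$\LL(S)$ has no \Ban\ function, over \emph{every}
field. The argument of~\cite{NonCoord} needs a countable field, as it counts
terms.
\end{remark}

\end{document}
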